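\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\algtext*{EndWhile}
\algtext*{EndFor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}

\newcommand{\DegIn}{\textnormal{\texttt{DEG-IN}}}
\newcommand{\DegOut}{\textnormal{\texttt{DEG-OUT}}}
\newcommand{\In}{\textnormal{\texttt{IN}}}
\newcommand{\Out}{\textnormal{\texttt{OUT}}}
\newcommand{\Jump}{\textnormal{\texttt{JUMP}}}
\newcommand{\InOrd}{\textnormal{\texttt{IN-SORTED}}}
\newcommand{\Adj}{\textnormal{\texttt{ADJ}}}
\newcommand{\BiPPR}{\textnormal{\texttt{BiPPR}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\Nin}{\mathcal{N}_{\mathrm{in}}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Estimating Random-Walk Probabilities\\ with One Adjacency Query per Walk}
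\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the probability $\pi(s,t)$ that a discounted random walk from $s$ stops at $t$, in a directed graph with $n$ nodes, $m$ edges and average degree $d$. Suppose that in-neighbors can be listed in order of out-degree and that adjacency can be tested. Bertram, Jensen, Thorup, Wang and Yan proved that estimating $\pi(s,t)$ above a threshold $\delta$ then takes time $\tilde\Theta(\min\{m,(d/\delta)^{1/2},(1/\delta)^{2/3}\})$ on average over $t$.

We give a short, self-contained proof of this theorem. Our algorithm pushes probability mass backward deterministically and skips in-neighbors of high out-degree. Each forward walk accounts for the skipped mass with one adjacency query. The analysis consists of one invariant and Chebyshev's inequality. It also removes the logarithmic factors from the $(1/\delta)^{2/3}$ term, so the bounds match up to a constant for all $\delta\ge 1/(nm)$. We derive the matching lower bound, and the other two single-pair lower bounds of the same authors, from swaps between two complete bipartite graphs.
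\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a constant $\alpha\in(0,1)$. A \emph{discounted random walk} in a directed graph repeatedly stops with probability $\alpha$ and otherwise follows a uniformly random out-edge. The probability $\pi(s,t)$ that a walk from $s$ stops at $t$ is called the Personalized PageRank of $t$ with respect to $s$~\cite{PBMW99}. The \emph{single-pair problem} asks for $\pi(s,t)$ up to a constant relative error, provided that it exceeds a threshold $\delta$.

Sampling walks from $s$ solves the problem in time $O(1/\delta)$~\cite{FRCS05}, and power iteration solves it in time $\tilde O(m)$. The \BiPPR{} algorithm of Lofgren, Banerjee and Goel~\cite{LBG16} explores backward from $t$ before sampling. It takes time $O((d/\delta)^{1/2})$ on average over $t$, where $d=m/n$.

These algorithms need only the \emph{adjacency-list model}. In that model, the unit-cost queries $\DegIn(u)$, $\DegOut(u)$, $\In(u,i)$ and $\Out(u,i)$ return the degrees of $u$ and the $i$th entries of its two neighbor lists. Three further queries have been studied. The query $\InOrd(u,i)$ returns the $i$th in-neighbor of $u$ in nondecreasing order of out-degree, $\Adj(u,v)$ tells whether $(u,v)$ is an edge, and $\Jump()$ returns a uniformly random node.

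Bertram, Jensen, Thorup, Wang and Yan~\cite{BJTWY25} determined the complexity of the problem, up to logarithmic factors, for every combination of these queries. The older algorithms are optimal with one exception: when \InOrd{} and \Adj{} are both present, the average time drops to $\tilde O((1/\delta)^{2/3})$. Their algorithm for this case runs logarithmically many levels of randomized backward pushes and keeps two independent copies of the residues. It then replaces the residues by partly derandomized ones, which it estimates by a further round of sampling. The analysis takes twelve lemmas, including several Chernoff-bound arguments. We show that a small change to \BiPPR{} suffices.

\subsection{Our results}

\paragraph{A simpler algorithm with a matching lower bound.}
We reprove the main theorem of~\cite{BJTWY25} (Result~3 there, formally Theorems~3.3 and~4.3), with a sharper upper bound. The formal statements are Theorems~\ref{thm:upper} and~\ref{thm:lower}.

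\begin{result}[Informal]\label{res:main}
With \InOrd{} and \Adj{}, the single-pair problem can be solved for every source in expected time $O(\min\{m\log(2/\delta),(d/\delta)^{1/2},(1/\delta)^{2/3}\})$, averaged over the targets. Time $\Omega(\min\{m,(d/\delta)^{1/2},(1/\delta)^{2/3}\})$ is necessary, even with \Jump{} and when the source is averaged as well.
\end{result}

The algorithm has one tuning parameter, and its backward phase is deterministic. The analysis takes three short lemmas. For $\delta\ge1/(nm)$ we have $(d/\delta)^{1/2}\le m$, so the two bounds agree up to a constant factor.

\paragraph{The other single-pair lower bounds.}
Our hard instance also yields Results~1 and~2 of~\cite{BJTWY25}; see Theorems~\ref{thm:worst} and~\ref{thm:xor}.

\begin{result}[Informal]\label{res:other}
For a worst-case pair, time $\Omega(\min\{m,1/\delta\})$ is necessary even with all the queries. If \InOrd{} or \Adj{} is missing, the average time is $\Omega(\min\{m,(d/\delta)^{1/2},1/\delta\})$.
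\end{result}

No result from the literature is used as a black box. We do not revisit the single-source, single-target and single-node problems, which are also treated in~\cite{BJTWY25}.

\subsection{Other related work}

The closest earlier work besides~\cite{BJTWY25} is that of Bertram and Jensen~\cite{BJ26} on \emph{undirected} graphs, where they obtain $O((1/\delta)^{2/3})$ without logarithmic factors. They split the neighbors of $t$ by degree and explore backward only through those of low degree. They also use an \Adj{} query to recognize a walk that ends at a high-degree neighbor of $t$. In undirected graphs, reversibility bounds the cost of backward pushing in terms of the degree of $t$ alone, and directed graphs have no such bound. We apply the degree split at \emph{every} push and test the endpoint of a walk against a \emph{randomly chosen} push. This is the new step in our proof.

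Backward pushing and its invariant are due to Andersen et al.~\cite{ABC08}, and its analysis for an average target is due to Lofgren and Goel~\cite{LG13}. Scanning only a prefix of a sorted in-list goes back to Wang et al.~\cite{WWGWH20}. A recent paper~\cite{BJTWY26} studies instance-optimal algorithms in the plain adjacency-list model.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The graph $G=(V,E)$ has no parallel edges but may have self-loops. We write $\dout(u)$ for the out-degree of $u$ and $\Nin(u)$ for its set of in-neighbors. Every node has an out-edge, so $d=m/n\ge1$.\footnote{One may instead let a walk be lost when it tries to leave a node with no out-edge. For $m\ge n$ our upper bound is unaffected: a lost walk contributes the sample $0$, and the row sums in~\eqref{eq:basic} become at most $1$.} The order of every list, including ties in the sorted lists, is part of the input. Arithmetic has unit cost, and sparse vectors are kept in hash tables with constant expected access time. The values $n$ and $m$ are used only to choose between parameter settings and algorithms; the $O((1/\delta)^{2/3})$ bound needs neither.

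If $P$ is the transition matrix of $G$, then $\pi=\alpha\sum_{i\ge0}(1-\alpha)^iP^i=\alpha I+(1-\alpha)\pi P$. Hence, for all $z,v\in V$,
\begin{equation}\label{eq:basic}
\pi(z,v)=\alpha\Ind{z=v}+\sum_{u\in\Nin(v)}\frac{(1-\alpha)\pi(z,u)}{\dout(u)},
\qquad\qquad \sum_{t\in V}\pi(z,t)=1 .
\end{equation}

\subsection{Paper organization}

Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower} proves the lower bounds. The two sections are independent.

\subsection{Average-case complexity}

Fix constants $\eps,p_f\in(0,1)$. An algorithm \emph{solves the single-pair problem} if, for all $G$, $s$, $t$ and $\delta\in(0,1]$, its output $\hat\pi$ satisfies
\begin{equation}\label{eq:correct}
\Pr\bigl[\,|\hat\pi-\pi(s,t)|\ge\eps\max\{\pi(s,t),\delta\}\,\bigr]\le p_f .
\end{equation}
Its \emph{average time} on $G$ and $s$ is its expected running time averaged over all $t\in V$. Only the time is averaged: \eqref{eq:correct} must hold for each target.

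\section{Single-Pair Upper Bounds}\label{sec:upper}

\subsection{Known upper bounds}

We recall two algorithms. \BiPPR{} starts with one unit of \emph{residue} at $t$. It pushes residue backward along in-edges until every node holds less than a threshold $\tau$, which takes average time $O(d/\tau)$. It then averages the residues found at the ends of $O(1+\tau/\delta)$ walks from $s$.

Power iteration gives the following standard bound.

\begin{lemma}\label{lem:power}
The single-pair problem can be solved in time $O(m\log(2/\delta))$ in the adjacency-list model.
\end{lemma}

\begin{proof}
Let $x_0$ be the indicator row vector of $s$, and let $x_{i+1}=(1-\alpha)x_iP$. Each iterate takes time $O(m)$, by scanning the out-edges of the support of the previous one. The sum $\alpha\sum_{i<L}x_i(t)$ is within $(1-\alpha)^L$ of $\pi(s,t)$, and this is less than $\eps\delta$ for some $L=O(\log(2/\delta))$.
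\end{proof}

\subsection{Our upper bounds}

\begin{theorem}\label{thm:upper}
In the adjacency-list model with \InOrd{} and \Adj{}, there is an algorithm solving the single-pair problem whose average time, for every graph and every source, is
\[
O\bigl(\min\{m\log(2/\delta),\ (d/\delta)^{1/2},\ (1/\delta)^{2/3}\}\bigr).
\]
\end{theorem}

\subsubsection{Technical overview}

Fix $\tau\in(0,1]$. Call a node $u$ \emph{low} if $\dout(u)\le1/\tau$, and \emph{high} otherwise. We push residue in portions of exactly $\tau$ and deliver it only to low in-neighbors. At most $n/\tau$ edges leave low nodes, so the factor $d$ in the backward cost of \BiPPR{} becomes $\min\{d,1/\tau\}$.

The undelivered residue cannot be ignored, but it is easy to sample. A push at $v$ withholds less than $\tau^2$ from each high in-neighbor, and one \Adj{} query tells whether a given node is such an in-neighbor. If there were $K$ pushes, we choose one at random and multiply the amount it withheld by $K$. This gives an unbiased estimate of size at most $\tau^2K$. On average $K=O(1/\tau)$, so this size is $O(\tau)$, which is what \BiPPR{} allows for a residue anyway. The average time is therefore $O(1/\tau^2+\tau/\delta)$, and we take $\tau=\delta^{1/3}$. Algorithm~\ref{alg} is the complete procedure.

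\begin{algorithm}[h]
\caption{Estimating $\pi(s,t)$ with threshold $\delta$ and parameter $\tau$}\label{alg}
\begin{algorithmic}[1]
\State $r(t)\gets1$, $r(u)\gets 0$ for $u\ne t$ (implicitly), and $K\gets0$.
\While{some node $v$ has $r(v)\ge\tau$} \Comment{one iteration is a \emph{push} at $v$}
  \State $r(v)\gets r(v)-\tau$, \ $K\gets K+1$, \ $v_K\gets v$.
  \For{each low $u\in\Nin(v)$} \Comment{a prefix of the \InOrd{} list}
    \State $r(u)\gets r(u)+(1-\alpha)\tau/\dout(u)$.
  \EndFor
\EndWhile
\State $M\gets\tau+\tau^2K$, \ $N\gets\lceil M/(\eps^2p_f\delta)\rceil$.
\For{$i=1,\dots,N$, independently}
  \State Let $u$ be the end of a discounted walk from $s$. Draw $j\in\{1,\dots,K\}$ uniformly.
  \State $X_i\gets r(u)+\Ind{u\text{ is high and }(u,v_j)\in E}\cdot(1-\alpha)\tau K/\dout(u)$. \Comment{one \Adj{} query}
\EndFor
\State \Return $\hat\pi=\alpha\tau\,|\{j:v_j=s\}|+(X_1+\dots+X_N)/N$.
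\end{algorithmic}
\end{algorithm}

Since $r(t)=1\ge\tau$ at the start, there is at least one push, so $j$ can be drawn.

\subsubsection{Pushing to low nodes}

At any moment, the list $v_1,\dots,v_K$ determines a \emph{reserve} $p$ and a \emph{withheld residue} $h$:
\[
p(z)=\alpha\tau\,|\{j:v_j=z\}|,
\qquad
h(u)=\Ind{u\text{ is high}}\cdot\frac{(1-\alpha)\tau}{\dout(u)}\,|\{j:(u,v_j)\in E\}| .
\]
The algorithm never computes $h$. Note that $p$, $r$ and $h$ are always nonnegative.

\begin{lemma}\label{lem:inv}
At the start and after every push, every node $z$ satisfies
\[
\pi(z,t)=p(z)+\sum_{u\in V}\pi(z,u)\bigl(r(u)+h(u)\bigr).
\]
\end{lemma}

\begin{proof}
The identity holds at the start. A push at $v$ adds $\alpha\tau$ to $p(v)$ and subtracts $\tau$ from $r(v)$. For every $u\in\Nin(v)$ it also adds $(1-\alpha)\tau/\dout(u)$, to $r(u)$ if $u$ is low and to $h(u)$ if $u$ is high. So the right-hand side changes by
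\[
\tau\Bigl(\alpha\Ind{z=v}-\pi(z,v)+\sum_{u\in\Nin(v)}\frac{(1-\alpha)\pi(z,u)}{\dout(u)}\Bigr),
\]
which is zero by~\eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg} has average time $O\bigl(\min\{d,1/\tau\}/\tau+\tau/\delta\bigr)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:inv} gives $p(v)\le\pi(v,t)$ at all times. Hence there are at most $\pi(v,t)/(\alpha\tau)$ pushes at $v$, and the while loop terminates. As $\sum_t\pi(v,t)=1$, each node is pushed at most $1/(\alpha\tau n)$ times on average over $t$.

Let $\ell(v)$ be the number of low in-neighbors of $v$. We find them by reading the sorted in-list of $v$ up to its first high node, and we keep the nodes with $r(v)\ge\tau$ on a stack. A push at $v$ then costs $O(1+\ell(v))$. Moreover,
\[
\sum_{v\in V}\ell(v)=\sum_{u\text{ low}}\dout(u)\le n\min\{d,1/\tau\}.
\]
So the pushes take average time $O(\min\{d,1/\tau\}/\tau)$.

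The average of $K$ is at most $1/(\alpha\tau)$. Thus the average of $M$ is at most $\tau+\tau/\alpha$, and that of $N$ is $O(1+\tau/\delta)$. Each sample takes expected time $O(1/\alpha)=O(1)$.
\end{proof}

\subsubsection{The estimator}

\begin{lemma}\label{lem:correct}
For every $\tau\in(0,1]$ and every input, the output of Algorithm~\ref{alg} satisfies~\eqref{eq:correct}.
\end{lemma}

\begin{proof}
The pushes are deterministic, so the final $p$, $r$, $h$, $M$ and $N$ are not random. Let $X$ be one sample. Given the endpoint $u$, averaging over $j$ gives $\E[X\mid u]=r(u)+h(u)$. By Lemma~\ref{lem:inv}, $\E X=\pi(s,t)-p(s)$. Hence $\E\hat\pi=\pi(s,t)$.

When the pushes end, every residue is below $\tau$. Every high node $u$ has $1/\dout(u)<\tau$. Therefore $0\le X\le\tau+\tau^2K=M$, and so $\operatorname{Var}X\le M\,\E X\le M\pi(s,t)$. By Chebyshev's inequality, the probability in~\eqref{eq:correct} is at most
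\[
\frac{M\pi(s,t)}{N\eps^2\max\{\pi(s,t),\delta\}^2}\le\frac{M}{N\eps^2\delta}\le p_f. \qedhere
\]
\end{proof}

\subsubsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemmas~\ref{lem:time} and~\ref{lem:correct}. The choice $\tau=\delta^{1/3}$ gives average time $O((1/\delta)^{2/3})$. If $(d/\delta)^{1/2}\le(1/\delta)^{2/3}$, then $d\delta\le\delta^{2/3}\le1$, and the choice $\tau=(d\delta)^{1/2}$ gives $O((d/\delta)^{1/2})$. If $m\log(2/\delta)$ is the smallest of the three terms, use Lemma~\ref{lem:power}.
\end{proof}

\section{Single-Pair Lower Bounds}\label{sec:lower}

As in~\cite{BJTWY25}, we assume here that $\eps\le1/2$ and $p_f<1/2$. Throughout, $n\le m\le n^2$, $d=m/n$ and $\delta\in(0,1]$ are given, and $c=(1-\alpha)^5$.

\subsection{Known lower bounds}

Lofgren et al.~\cite{LBGS14} proved an average-case bound of $\Omega(n^{1/2})$ for $\delta=1/n$. The tight bounds of~\cite{BJTWY25} use a graph in which $s$ cannot reach $t$, but can do so after the heads of two edges are swapped. We keep this method and their layered layout. The simplification is to swap between two \emph{identical} complete bipartite graphs, which replaces their circulant graph and modular pairing of edges by the identity pairing. Similar gadgets are used in lower bounds for subgraph counting, for example in~\cite{ER18}. We also build the averaging over sources into the graph, so no separate reduction is needed.

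The following is the standard block-sensitivity argument~\cite{Nis91}. A query is understood together with its arguments.

\begin{lemma}\label{lem:block}
Let $G,G_1,\dots,G_B$ be inputs on a common node set, with $\pi(s,t)=0$ in $G$ and $\pi(s,t)\ge\delta$ in each $G_i$. Let $Q_i$ be the set of allowed queries, other than \Jump{}, that $G$ and $G_i$ answer differently. If the sets $Q_i$ are pairwise disjoint, then every algorithm solving the single-pair problem makes at least $(1-2p_f)B$ queries in expectation on $(G,s,t,\delta)$.
\end{lemma}

\begin{proof}
Run the algorithm on $G$ and on $G_i$ with the same random choices and the same \Jump{} answers. With probability at least $1-2p_f$ both outputs are accurate. The first is then below $\delta/2$ and the second above $\delta/2$, so the run on $G$ has made a query in $Q_i$. Now sum over $i$.
\end{proof}

\subsection{Our lower bounds}

For positive integers $q,w,k$, let $G(q,w,k)$ be the disjoint union of the following parts.
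\begin{itemize}
\item One \emph{source part}. Each of $n$ \emph{sources} has a single edge to a node $x$, which has edges to $a_1,\dots,a_q$. Each $a_i$ has edges to all of $b_1,\dots,b_q$, and each $b_j$ has a self-loop.
\item $k$ \emph{target parts}. In each of them, each of $a'_1,\dots,a'_q$ has edges to all of $b'_1,\dots,b'_q$. Each $b'_j$ has a single edge to a node $y$, which has edges to $w$ \emph{targets}. Each target has a self-loop.
\item A padding graph with $n$ nodes and $m$ edges, in which every node has an out-edge.
\end{itemize}
Schematically, with each arrow standing for all edges between two sets, the first two parts are
\[
\text{sources}\to x\to\{a_i\}\to\{b_j\}
\qquad\text{and}\qquad
\{a'_i\}\to\{b'_j\}\to y\to\text{targets}.
\]

To \emph{swap} edges $(a,b)$ and $(a',b')$ is to replace them by $(a,b')$ and $(a',b)$. In every list, the new edge takes the position of the deleted one. Degrees do not change, and if $\dout(a)=\dout(a')$ then the sorted lists stay sorted. The only answers that change are those at the list positions of the two deleted edges, and those of \Adj{} on the four pairs just named.

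\begin{lemma}\label{lem:gadget}
Suppose $q^2w\le c/\delta$. Then, even with all the queries, the expected time on $G(q,w,k)$ is $\Omega(q^2)$ for each source $s$ and each target $t$.
\end{lemma}

\begin{proof}
In $G(q,w,k)$ we have $\pi(s,t)=0$. For $i,j\le q$, obtain $G_{ij}$ by swapping $(a_i,b_j)$ with the edge $(a'_i,b'_j)$ in the part containing $t$. Both $a_i$ and $a'_i$ have out-degree $q$, so the sorted lists remain valid. In $G_{ij}$ a walk follows $s,x,a_i,b'_j,y,t$ with probability $c/(q^2w)\ge\delta$, and it then stays at $t$ until it stops. Each of the pairs $(a_i,b_j)$, $(a'_i,b'_j)$, $(a_i,b'_j)$ and $(a'_i,b_j)$ determines $(i,j)$, so no query is affected by two swaps. Apply Lemma~\ref{lem:block} with $B=q^2$.
\end{proof}

It remains to choose the parameters. Below we assume that every quantity being rounded down is at least $1$. Otherwise the claimed bound is $O(1)$ and holds trivially.

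\begin{theorem}\label{thm:worst}
There are a graph with $\Theta(n)$ nodes and $\Theta(m)$ edges, and nodes $s,t$ in it, on which every algorithm solving the single-pair problem takes expected time $\Omega(\min\{m,1/\delta\})$, even with \Jump{}, \InOrd{} and \Adj{}.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gadget} with $w=k=1$ and $q=\lfloor\min\{m,c/\delta\}^{1/2}\rfloor$. The graph has the stated size because $q\le n$ and $q^2\le m$.
\end{proof}

The next theorem completes the proof of Result~\ref{res:main}.

\begin{theorem}\label{thm:lower}
There is a graph with $\Theta(n)$ nodes and $\Theta(m)$ edges on which every algorithm solving the single-pair problem takes expected time $\Omega(\min\{m,(d/\delta)^{1/2},(1/\delta)^{2/3}\})$, averaged over all pairs $(s,t)$ of nodes, even with \Jump{}, \InOrd{} and \Adj{}.
\end{theorem}

\begin{proof}
Let $T=\min\{m,(cd/\delta)^{1/2},(c/\delta)^{2/3}\}$, and set
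\[
q=\lfloor T^{1/2}\rfloor,\qquad w=\lfloor\max\{q,q^2/d\}\rfloor,\qquad k=\lceil n/w\rceil .
\]
Then $q^2w\le\max\{T^{3/2},T^2/d\}\le c/\delta$, so Lemma~\ref{lem:gadget} applies.

From $q^2\le m\le n^2$ we get $q\le w\le n$, and hence $n\le kw\le2n$. Since also $q^2\le2dw$, a target part has $O(w)$ nodes and $O(dw)$ edges. The source part has $O(n)$ nodes and $O(m)$ edges. So the graph has $\Theta(n)$ nodes and $\Theta(m)$ edges. It has $n$ sources and at least $n$ targets, so a constant fraction of all pairs need time $\Omega(q^2)=\Omega(T)$.
\end{proof}

When one of the two queries is missing, a rectangular source part gives a stronger bound.

\begin{theorem}\label{thm:xor}
Consider the adjacency-list model with \Jump{} and exactly one of \InOrd{} and \Adj{}. There is a graph with $\Theta(n)$ nodes and $\Theta(m)$ edges on which every algorithm solving the single-pair problem takes expected time $\Omega(\min\{m,(d/\delta)^{1/2},1/\delta\})$, averaged over all pairs $(s,t)$ of nodes.
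\end{theorem}

\begin{proof}
If $d^3\le c/\delta$, then $(d/\delta)^{1/2}\le(1/\delta)^{2/3}$ and Theorem~\ref{thm:lower} suffices. Otherwise set
\[
q=\lfloor\min\{d,c/\delta\}\rfloor,\qquad
w=\min\bigl\{q,\lfloor(c/(\delta q))^{1/2}\rfloor\bigr\},\qquad
k=\lceil n/q\rceil .
\]
Then $qw^2\le c/\delta$. Also $q\ge\frac12(c/\delta)^{1/3}$, so $c/(\delta q)\le8q^2$ and $w=\Theta((\delta q)^{-1/2})$. Hence $qw=\Theta(\min\{(d/\delta)^{1/2},1/\delta\})$.

Modify each target part of $G(q,w,k)$ as follows. Form $\lfloor q/w\rfloor$ disjoint groups of $w$ nodes among the $b'_j$. In place of the common $y$ and its targets, give each group its own node $y$ with $w$ targets. Give every leftover $b'_j$ a self-loop. A part now has $O(q)$ nodes, $O(q^2)$ edges and at least $q/2$ targets. As $q\le d\le n$, the graph has $\Theta(n)$ nodes, $\Theta(m)$ edges and at least $n/2$ targets.

Fix a source $s$ and a target $t$, and number the group of $t$ as $b'_1,\dots,b'_w$. We shrink one side of the source part, depending only on the model.
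\begin{itemize}
\item \emph{Without \InOrd{}}, keep $a_1,\dots,a_q$ and $b_1,\dots,b_w$. For $i\le q$ and $j\le w$, swap $(a_i,b_j)$ with $(a'_i,b'_j)$. As in Lemma~\ref{lem:gadget}, no allowed query is affected by two swaps.
\item \emph{Without \Adj{}}, keep $a_1,\dots,a_w$ and $b_1,\dots,b_q$. For $i\le w$ and $j\le q$, swap $(a_i,b_j)$ with $(a'_j,b'_i)$. Both $a_i$ and $a'_j$ have out-degree $q$, so the sorted lists remain valid. No edge is deleted by two swaps, so no list position is affected by two swaps.
\end{itemize}
In both cases there are $qw$ swaps, and each raises $\pi(s,t)$ from $0$ to $c/(qw^2)\ge\delta$. Lemma~\ref{lem:block} gives time $\Omega(qw)$ for a constant fraction of all pairs.
\end{proof}

\begin{thebibliography}{BJTWY26}

\bibitem[ABC+08]{ABC08}
R.~Andersen, C.~Borgs, J.~Chayes, J.~Hopcroft, V.~Mirrokni and S.-H.~Teng.
Local computation of PageRank contributions.
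\emph{Internet Mathematics} 5(1--2), 2008.

\bibitem[BJ26]{BJ26}
C.~Bertram and M.~V.~Jensen.
Personalized PageRank estimation in undirected graphs.
arXiv:2602.10843, 2026.

\bibitem[BJTWY25]{BJTWY25}
C.~Bertram, M.~V.~Jensen, M.~Thorup, H.~Wang and S.~Yan.
Estimating random-walk probabilities in directed graphs.
arXiv:2504.16481, 2025. Theorem numbers refer to the latest version.

\bibitem[BJTWY26]{BJTWY26}
C.~Bertram, M.~V.~Jensen, M.~Thorup, H.~Wang and S.~Yan.
Instance-optimality of single-pair Personalized PageRank.
arXiv:2611.12198, 2026.

\bibitem[ER18]{ER18}
T.~Eden and W.~Rosenbaum.
Lower bounds for approximating graph parameters via communication complexity.
In \emph{APPROX/RANDOM}, 2018.

\bibitem[FRCS05]{FRCS05}
D.~Fogaras, B.~R\'acz, K.~Csalog\'any and T.~Sarl\'os.
Towards scaling fully personalized PageRank: algorithms, lower bounds, and experiments.
\emph{Internet Mathematics} 2(3), 2005.

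\bibitem[LBG16]{LBG16}
P.~Lofgren, S.~Banerjee and A.~Goel.
Personalized PageRank estimation and search: a bidirectional approach.
In \emph{WSDM}, 2016. arXiv:1507.05999.

\bibitem[LBGS14]{LBGS14}
P.~Lofgren, S.~Banerjee, A.~Goel and C.~Seshadhri.
FAST-PPR: scaling personalized PageRank estimation for large graphs.
In \emph{KDD}, 2014. arXiv:1404.3181.

\bibitem[LG13]{LG13}
P.~Lofgren and A.~Goel.
Personalized PageRank to a target node.
arXiv:1304.4658, 2013.

\bibitem[Nis91]{Nis91}
N.~Nisan.
CREW PRAMs and decision trees.
\emph{SIAM Journal on Computing} 20(6), 1991.

\bibitem[PBMW99]{PBMW99}
L.~Page, S.~Brin, R.~Motwani and T.~Winograd.
The PageRank citation ranking: bringing order to the web.
Technical report, Stanford InfoLab, 1999.

\bibitem[WWG+20]{WWGWH20}
H.~Wang, Z.~Wei, J.~Gan, S.~Wang and Z.~Huang.
Personalized PageRank to a target node, revisited.
In \emph{KDD}, 2020. arXiv:2006.11876.

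\end{thebibliography}
\end{document}
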